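\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\mathbf}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Linear equations in almost twin primes with gaps at most $246$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bienvenu, Shao and Ter\"av\"ainen proved that, for a large enough tuple $\cH$, the integers $n$ for which $n+\cH$ contains two primes include every linear configuration of finite complexity that is not locally obstructed. We show that $50$ elements suffice, whatever the configuration. The two primes may therefore be taken within $246$ of each other, which is the bound that Polymath obtained for a single linear form. The proof combines a Bombieri--Vinogradov theorem for nilsequences, of level $1/2$ for suitably factorable moduli, with a spectral argument showing that the Maynard--Tao sieve loses about $0.1\%$ at most when confined to such moduli.
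\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its background}
Green, Tao and Ziegler \cite{GTlin,GTmob,GTZ} counted the prime values of any system $\Psi=(\psi_1,\dots,\psi_t):\Z^d\to\Z^t$ of affine-linear forms of \emph{finite complexity}, meaning that the linear parts are nonzero and pairwise non-proportional. For the parallel forms $n+h$, with $h$ in an admissible tuple $\cH$, Zhang \cite{Zh}, Maynard \cite{May} and Tao showed that two of the forms are simultaneously prime infinitely often if $\cH$ is large. Polymath \cite{Pol} proved this for $|\cH|=50$, and there is an admissible $50$-tuple of diameter $246$. Stadlmann \cite{St} recently lowered $246$ to $240$, and reductions down to $186$ have been announced (see \cite{OAI} and the account in \cite{Roe}). These use the distribution of primes to moduli beyond the Bombieri--Vinogradov range.

Bienvenu, Shao and Ter\"av\"ainen \cite{BST} joined the two theories. Put
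\[
\theta(n)=\theta_{\cH}(n):=(\log n)^{|\cH|}\,1_{|(n+\cH)\cap\PP|\ge2}\,1_{p\mid\prod_{h\in\cH}(n+h)\Rightarrow p>n^{\rho}} .
\]
The bounded gap case of their main theorem \cite[Theorem 1.1]{BST} gives a lower bound of the right order for $\sum_{\ve n}\prod_i\theta(\psi_i(\ve n))$, provided that $|\cH|$ is large enough and $\rho$ is small enough. Earlier, Pintz \cite{Pin} had treated arithmetic progressions, and Matom\"aki and Shao \cite{MS} the ternary Goldbach equation.

No value of $|\cH|$ is given in \cite{BST}. For systems that are not translation-invariant, the size needed depends on the level of distribution of the primes twisted by nilsequences. Shao and Ter\"av\"ainen \cite{ST} obtained the level $1/3$. With this input Maynard's original sieve needs $M_k>6$, in the notation of \cite{May}, and since $M_k\le\frac k{k-1}\log k$ this forces $k=|\cH|\ge398$. The level $1/2$ is also reached in \cite{ST}, but for well-factorable weights and a fixed residue class. The Maynard--Tao weights meet neither requirement.

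\subsection{Results on linear equations}
We prove that Polymath's value holds for all systems of finite complexity.

\begin{theorem}[Linear configurations with $50$-tuples]\label{th:main}
There is an absolute constant $\rho>0$ with the following property. Let $\cH$ be a set of $50$ nonnegative integers, and let $d,t,L\ge1$ and $\eta>0$. Let $\Psi:\Z^d\to\Z^t$ be a system of finite complexity with linear coefficients bounded by $L$. Suppose that for each prime $p$ some $\ve n\in\Z^d$ satisfies $p\nmid\prod_{i\le t}\prod_{h\in\cH}(\psi_i(\ve n)+h)$. If $N\ge N_0(\cH,d,t,L,\eta)$, and $K\subset[-N,N]^d$ is a convex body with $\Vol(K)\ge\eta N^d$ and $\Psi(K)\subset[1,N]^t$, then
\[
\sum_{\ve n\in K\cap\Z^d}\ \prod_{i=1}^t\theta_{\cH}(\psi_i(\ve n))\gg_{\cH,d,t,L,\eta}\Vol(K).
\]
\end{theorem}

The local hypothesis is the same as in \cite{BST} and cannot be omitted. Here are two consequences of the theorem and its proof.

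\begin{corollary}[Gaps of at most $246$]\label{cor}
Let $\mathcal G$ be the set of $n\ge1$ such that $[n,n+246]$ contains two primes.
\begin{enumerate}
\item[(i)] All large integers in some residue class modulo $\prod_{p\le73}p$ are sums of three elements of $\mathcal G$.
\item[(ii)] If a real polynomial $f$ has an irrational coefficient other than its constant term, then $f(\mathcal G)$ is dense modulo $1$.
\end{enumerate}
\end{corollary}

We do not reach the smaller gaps now known for a single form. Computations in \cite{Roe} suggest that $50$ is the limit of Polymath's sieve at level $1/2$, even without a twist.

\subsection{Sieving with factorable moduli}
The transference principle of \cite{BST} reduces Theorem \ref{th:main} to running the sieve with a nilsequence as a weight. We cannot prove a twisted Bombieri--Vinogradov theorem of level $1/2$ for all moduli. In Section \ref{sec:BV} we prove one, with varying residue classes, for moduli that factor in two ranges of sizes. The type II argument follows Mikawa \cite{Mik}, Matom\"aki \cite{Mat} and \cite{ST}. The ranges are chosen so that a modulus near $X^{1/2}$ may contain a prime almost as large as $X^{1/4}$ together with another as large as $X^{1/6}$.

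We then delete from the sieve weights all terms that could produce any other modulus. Shaping the weights to fit an equidistribution estimate is a familiar device \cite{Zh,Pol,St,OAI}. The difficulty is that Polymath's Rayleigh quotient is $4.0043$ and must stay above $4$. In Section \ref{sec:var} we bound the loss without computing a new test function. Of Polymath's function we use only its quotient and the fact that it is a polynomial of degree at most $27$. The remaining numerical work consists of finite products and of elementary functions and integrals in one variable.

\section{Notation and preliminary definitions}

We write $[X]$ for the positive integers up to $X$, $r\sim R$ for $R\le r<2R$, $\tau$ for the divisor function, and $\|\alpha\|$ for the distance from a real number $\alpha$ to $\Z$. Throughout, $W=\prod_{p\le w}p$ and $\cH=\{h_1,\dots,h_{50}\}$. For a vector $\ve t$ with nonnegative entries, $|\ve t|$ is their sum, $\ve t_S$ is the restriction to a set $S$ of indices, and $\ve t_{-i}$ is obtained by deleting the $i$th entry. We set $\Delta_n(s)=\{\ve t\in\R_{\ge0}^n:|\ve t|\le s\}$.

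Buchstab's function is defined by $u\omega(u)=1$ on $[1,2]$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$. Its maximum on $[2,\infty)$ is $0.567\ldots$, so
\begin{equation}\label{eq:omega}
\omega(u)\le\max(1/u,\,0.57).
\end{equation}

\subsection{Nilsequences}
We use the terminology of \cite{GTnil} and \cite[Section 2.3]{BST}.

\begin{definition}[Equidistributed nilsequences]
The class $\Xi(Y,J,A;X)$ consists of the nilsequences $\xi(u)=\Phi(g(u)\Gamma)$ of dimension and degree at most $Y$ such that the Mal'cev basis is $J$-rational, $\|\Phi\|_{\rm Lip}\le J$, and $(g(u)\Gamma)_{u\le X}$ is totally $J^{-A}$-equidistributed. We put $\mu(\xi)=\int_{G/\Gamma}\Phi$.
\end{definition}

\subsection{Factorable moduli}
Let $\mathcal N=[\frac16,\frac13]\cup[\frac5{12},\frac12]$. A squarefree integer $r$ is \emph{factorable of level $Q$} if for each $\nu\in\mathcal N$ we can write $r=r_1r_2$ with $r_1\le Q^{2\nu}$ and $r_2\le Q^{1-2\nu}$.

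Given a large $X$, put $R=X^{1/4.00003}$ and $\ell(n)=\log n/\log R$.

\begin{definition}[Outer and inner integers]
A \emph{$(D,c)$-block} is an integer $a$ with $\ell(a)>c$ such that $\ell(p)>D-\ell(a)$ for every prime $p\mid a$. An integer $n$ is
\begin{itemize}
\item \emph{outer} if $\ell(n)\le1.04$ and no $(1.04001,\,0.97)$-block divides $n$;
\item \emph{inner} if $\ell(n)\le0.96$ and no $(1.03,\,2/3)$-block divides $n$.
\end{itemize}
\end{definition}

Both properties pass to divisors, and inner integers are outer. The next lemma uses Iwaniec's greedy argument for the linear sieve weights \cite{Iw}.

\begin{lemma}\label{le:split}
If $d$ is outer and $e$ is inner, then every squarefree divisor of $de$ is factorable of level $Q=R^{2.00001}$.
\end{lemma}

\begin{proof}
Suppose that no $(D,c)$-block divides $n$, and that $y_1\ge c$, $y_2\ge0$ and $y_1+y_2\ge D$. We claim that $n=n_1n_2$ with $\ell(n_i)\le y_i$. Take the prime factors of $n$ in decreasing order and add each to a factor that has room for it. If $p$ fits in neither, then the product $a$ of $p$ and the earlier primes satisfies $\ell(a)>y_1$ and $\ell(a)+\ell(p)>y_1+y_2$. So $a$ is a block, and this contradiction proves the claim.

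Let $\nu\in\mathcal N$, and let $Y_1\ge Y_2$ be the numbers $\ell(Q^{2\nu})$ and $\ell(Q^{1-2\nu})$. Either $\frac23\le Y_2\le1.03$ or $Y_2\le1.03-\frac23$. In both cases the claim gives $e=e_1e_2$ with $\ell(e_1)\le1.03-Y_2$ and $\ell(e_2)\le Y_2$. The numbers $y_i=Y_i-\ell(e_i)$ satisfy $y_1\ge0.97$, $y_2\ge0$ and $y_1+y_2\ge1.04001$. Now apply the claim to $d$.
\end{proof}

\section{Almost twin primes in higher order Bohr sets}

Write $\theta_{W,b}(n)=(\varphi(W)/W)^{50}\theta(Wn+b)$. The following statement takes the place of \cite[Proposition 5.1]{BST}.

\begin{proposition}[$50$-tuples with nilsequences]\label{pr:nil}
There are absolute constants $\rho,\delta>0$ such that the following holds. Let $w\ge w_0(\cH,Y,\ee)$ and $x\ge x_0(\cH,Y,\ee,w)$, and let $b\in[W]$ satisfy $(b+h,W)=1$ for all $h\in\cH$. Then every nilsequence $\xi:\Z\to[0,1]$ of complexity at most $Y$ satisfies
\[
\sum_{n\le x}\theta_{W,b}(n)\xi(n)\ge\delta\sum_{n\le x}\xi(n)-\ee x .
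\]
\end{proposition}

We deduce it from the equidistributed case, which is proved in Section \ref{sec:sieve}.

\begin{proposition}[$50$-tuples with equidistributed nilsequences]\label{pr:eq}
There are absolute constants $\rho,\delta>0$ such that the following holds. Let $A\ge A_0(Y)$, $w\ge w_0(\cH)$ and $A_1\ge1$ be fixed, let $X$ be large, and let $\log X\le J\le(\log X)^{A_1}$. Let $P\subset(X/\log X,X]$ be a progression of length at least $X/J$ whose common difference $V\le J$ is a multiple of $W$. Suppose that $(u+h,V)=1$ for $u\in P$ and $h\in\cH$. Then every $[0,1]$-valued $\xi\in\Xi(Y,J,A;X)$ satisfies
\[
\sum_{u\in P}\theta(u)\xi(u)\ge\delta\Big(\frac V{\varphi(V)}\Big)^{50}\Big(\sum_{u\in P}\xi(u)-\frac{|P|}{\log X}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:nil}]
We follow \cite[Section 5.2]{BST}. Write $\xi(n)=\Phi(g(n)\Gamma)$, where we may assume that $0\le\Phi\le1$, and put $X=Wx+b$. Substituting $(u-b)/W$ into the Mal'cev coordinates of $g$ gives a nilsequence $\xi^*$ of the same complexity with $\xi^*(Wn+b)=\xi(n)$.

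Apply the factorization theorem \cite[Theorem 1.19]{GTnil} to $\xi^*$, and freeze the smooth and periodic factors on short progressions as in \cite[Section 2]{GTmob}. This gives $J\in[\log X,(\log X)^{O_{Y,A}(1)}]$, a multiple $V\le J$ of $W$, and a partition of the integers in $(X/\log X,X]$ into progressions $P$ of difference $V$ and length at least $X/J$. On each $P$ we have $|\xi^*-\xi_P|\le(\log X)^{-51}$ for some $[0,1]$-valued $\xi_P\in\Xi(Y,J,A;X)$.

Let $q$ be the product of the primes $p>w$ dividing $V$. Sum Proposition \ref{pr:eq} over those $P\subset b+W\Z$ to which it applies. Since $\theta\le(\log X)^{50}$ and $V/\varphi(V)\ll\log\log X$, we get
\[
\sum_{n\le x}\theta_{W,b}(n)\xi(n)\ge\delta\Sigma-o(x),\qquad
\Sigma:=\Big(\frac q{\varphi(q)}\Big)^{50}\sum_{\substack{n\le x\\(\prod_h(Wn+b+h),q)=1}}\xi(n).
\]
By \cite[Lemma 5.5]{BST}, for large $w$ and $x$ we have $|\mathfrak S^{-1}\Sigma-\sum_{n\le x}\xi(n)|\le\ee x$, where $\mathfrak S=\prod_{p\mid q}(1-50/p)(1-1/p)^{-50}=1+O(1/w)$. The result follows on adjusting $\delta$ and $\ee$.
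\end{proof}

\section{Bombieri--Vinogradov and type I/II estimates for factorable moduli}\label{sec:BV}

For each prime $p$, let $\cC(p)$ be a set of at most $50$ residue classes modulo $p$. For squarefree $r$, let $\cC(r)$ be the set of classes modulo $r$ that reduce into $\cC(p)$ for every $p\mid r$.

\begin{theorem}[Level $1/2$ for factorable moduli]\label{th:BV}
Given $Y,C\ge1$ and $\ee_0\in(0,\frac1{10})$, the following holds if $A$ is large enough. Let $A_1$ be fixed, let $X$ be large, and let $\log X\le J\le(\log X)^{A_1}$. Let $\xi\in\Xi(Y,J,A;X)$ satisfy $|\xi|\le1$ and $\mu(\xi)=0$, and let $P\subset[X]$ be a progression of difference $V\le J$. Then
\[
\sum_{r}\tau(r)^2\sum_{c\in\cC(r)}\Big|\sum_{\substack{u\in P\\u\equiv c\ (r)}}f(u)\xi(u)\Big|\le XJ^{-C},
\]
where $r$ runs over squarefree integers coprime to $V$, in each of these cases:
\begin{enumerate}
\item[(i)] $f=1$ and $r\le X^{2/3}$;
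\item[(ii)] $f=1_{\PP}$ and $r$ is factorable of level $Q=X^{1/2-\ee_0}$.
\end{enumerate}
\end{theorem}

In this section $U\lesssim U'$ means $U\le J^{O(1)}U'$, with an exponent independent of $A$ and $A_1$. The letter $q$ denotes a positive integer with $q\lesssim1$, which may change from line to line. Write $\xi(u)=\Phi(g(u)\Gamma)$, and regard horizontal characters as real-valued. We shall contradict the following fact:
\begin{equation}\label{eq:minor}
\parbox{0.85\textwidth}{there is no nontrivial horizontal character $\eta$ with $|\eta|\lesssim1$ for which the polynomial $\eta\circ g(u)=\sum_i\alpha_iu^i$ satisfies $\|q\alpha_i\|\lesssim X^{-i}$ for all $i\ge1$.}
\end{equation}
It holds for large $A$, since otherwise $q\eta\circ g$ would be nearly constant modulo $1$ on an interval of length $\gtrsim X$.

We use two results of Green and Tao.
\begin{itemize}
\item[(L)] If a nilsequence of integral zero, bounded dimension and degree, and complexity $\lesssim1$ has sum $\gtrsim Z$ in modulus over $j\le Z$, then some nontrivial horizontal character of size $\lesssim1$ sends its polynomial sequence to a polynomial $\sum_i\gamma_ij^i$ with $\|\gamma_i\|\lesssim Z^{-i}$ for $i\ge1$. This is \cite[Theorem 2.9]{GTnil} with \cite[Lemma 3.2]{GTmob}.
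\item[(R)] Let $\sigma\le X^{-c}$ with $c>0$ fixed, and let $1\le i\le Y$. If a polynomial $\gamma z^i+(\text{lower terms})$ lies within $\sigma$ of $\Z$ for $\gtrsim Z$ integers $z\in[Z]$, and $Z$ exceeds a large power of $J$, then $\|q\gamma\|\lesssim\sigma Z^{-i}$. This is \cite[Lemma 4.5]{GTnil}. For a monomial the conclusion also holds for smaller $Z$, with $q=z^i$.
\end{itemize}
In the next two lemmas $X\lesssim MN\lesssim X$, and $c>0$ is fixed.

\begin{lemma}[Type I estimate]\label{le:I}
Let $R_1\le NX^{-c}$, and let each $I_{r,m}\subset[N]$ be a progression of difference $Vr$. Then we cannot have
$\sum_{r\sim R_1}\sum_{m\le M}|\sum_{n\in I_{r,m}}\xi(mn)|\gtrsim MN$.
\end{lemma}

\begin{proof}
Otherwise the inner sum is $\gtrsim N/R_1$ for $\gtrsim R_1M$ pairs $(r,m)$. Write $n=n_0+Vrj$ and apply (L). By the pigeonhole principle the same character $\eta$ occurs for $\gtrsim R_1M$ pairs. If $\eta\circ g(u)=\sum\alpha_iu^i$, these pairs satisfy
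\[
\Big\|(Vr)^i\sum_{l\ge i}\binom li\alpha_lm^ln_0^{l-i}\Big\|\lesssim(R_1/N)^i\qquad(i\ge1).
\]
We show by downward induction that $\|q\alpha_i\|\lesssim X^{-i}$. By the inductive hypothesis, $q$ times each term with $l>i$ is within $J^{O(1)}(R_1/N)^i$ of an integer. Hence $\|q\alpha_i(rm)^i\|\lesssim(R_1/N)^i$. Applying (R) in $r$ and then in $m$, and fixing $q$ by the pigeonhole principle each time, completes the induction. This contradicts \eqref{eq:minor}.
\end{proof}

\begin{lemma}[Type II estimate]\label{le:II}
Let $R_1\le NX^{-c}$ and $R_1R_2^2\le MX^{-c}$, let $I$ be an interval, and let $|a_m|,|b_n|\le1$. For coprime $r_1,r_2$, let $c_{r_1,r_2}$ be a reduced class modulo $r_1r_2$ whose reduction modulo $r_1$ does not depend on $r_2$. Then we cannot have
\[
\sum_{\substack{r_1\sim R_1,\ r_2\sim R_2\\(r_1,r_2)=1}}\Big|\sum_{\substack{m\le M,\ n\le N,\ mn\in I\\mn\equiv c_{r_1,r_2}\ (r_1r_2)}}a_mb_n\xi(mn)\Big|\gtrsim MN .
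\]
\end{lemma}

\begin{proof}
Suppose that this holds. Replace the absolute values by unimodular coefficients and apply Cauchy--Schwarz in $(r_1,m)$. This gives
\begin{equation}\label{eq:CS}
\sum_{r_1,r_2,r_2'}\ \sum_{n,n'\le N}\Big|\sum_m\xi(mn)\overline{\xi(mn')}\Big|\gtrsim\frac{MN^2}{R_1},
\end{equation}
where $m$ runs over a progression in $[M]$ of difference $D=r_1[r_2,r_2']\ll MX^{-c}$. Put $e=(r_2,r_2')$. The progression is empty unless $n'\equiv n\pmod{r_1}$ and $n'$ lies in a class modulo $e$ determined by $n$ and the moduli. So a given $e$ contributes
\[
\ll R_1\cdot\frac{R_2^2}{e^2}\cdot N\Big(\frac N{R_1e}+1\Big)\cdot\frac{Me}{R_1R_2^2}
=\frac{MN^2}{R_1}\Big(\frac1{e^2}+\frac{R_1}{Ne}\Big).
\]
Thus \eqref{eq:CS} still holds when restricted to one value $e\lesssim1$. Write $r_2=es$ and $r_2'=es'$, so that $D=er_1ss'$, and put $Z=M/(R_1R_2^2)$. The inner sum is then $\gtrsim Z$ for a proportion $\gtrsim1$ of the tuples $(r_1,s,s',n,n')$ with $n\equiv n'\pmod{r_1}$.

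Write $m=m_0+Dj$ and apply (L) on $G/\Gamma\times G/\Gamma$. We obtain horizontal characters $\eta,\eta'$, not both trivial, which we may take to be the same for a proportion $\gtrsim1$ of the tuples. If $\alpha_i,\alpha_i'$ are the coefficients of $\eta\circ g$ and $\eta'\circ g$, then
\[
\Big\|D^i\sum_{l\ge i}\binom lim_0^{l-i}(\alpha_ln^l+\alpha_l'n'^l)\Big\|\lesssim Z^{-i}\qquad(i\ge1).
\]
Assume inductively that $\|q\alpha_l\|,\|q\alpha_l'\|\lesssim X^{-l}$ for $l>i$. As before we can remove these terms, and find $\|qD^i(\alpha_in^i+\alpha_i'n'^i)\|\lesssim Z^{-i}$. Let $n$ vary in its class modulo $r_1$ with the other variables fixed. Since $N/R_1\ge X^c$, (R) gives
\[
\|q\alpha_i(r_1^2ss')^i\|\lesssim(ZN/R_1)^{-i}
\]
for a proportion $\gtrsim1$ of the triples $(r_1,s,s')$. Three further applications of (R), to monomials, give $\|q\alpha_i\|\lesssim(ZNR_1R_2^2)^{-i}\lesssim X^{-i}$. The same holds for $\alpha_i'$ by symmetry. This completes the induction and contradicts \eqref{eq:minor}.
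\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BV}]
Suppose that the sum is $\gtrsim X$. Note that $|\cC(r)|\le\tau(r)^6$. In case (i), the trivial bound lets us discard the $r$ for which $\tau(r)$ exceeds a large power of $J$. We then contradict Lemma \ref{le:I} with $M=1$.

In case (ii), non-reduced classes modulo $r$ or $V$ and proper prime powers contribute $O(X^{0.9})$. By partial summation we may therefore take all classes reduced and $f=\Lambda$, after shortening $P$. Heath-Brown's identity \cite{HB} expresses $\Lambda$ on $[X]$ as a linear combination of $O(\log^{12}X)$ convolutions of at most $12$ sequences. These are supported on ranges $n_l\sim N_l$, are bounded by $\log X$, and equal $1$ or $\log n_l$ if $N_l>X^{1/6}$.

By Shiu's theorem \cite{Sh}, the sum of $\tau(u)^{O(1)}$ over $u\le X'$ in a reduced class modulo $r\le Q$ is $\ll X'(\log X)^{O(1)}/r$ for $X^{2/3}\le X'\le X$. So we may discard all terms in which $\tau(r)$ or some $\tau(n_l)$ exceeds a large power of $J$, and then restrict to one convolution with $X\lesssim X':=\prod N_l\le X$. All coefficients are now $\lesssim1$. Write $N_l=X'^{\nu_l}$.

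If some $\nu_l\ge\frac12$, we remove a possible logarithm by partial summation and contradict Lemma \ref{le:I}. Otherwise some subsum $\nu$ of the $\nu_l$ lies in $\mathcal N$. Indeed, suppose that none lies in $[\frac16,\frac13]$. Then the $\nu_l$ below $\frac16$ have total below $\frac16$. The others exceed $\frac13$, so there are at most two of them, and the largest lies in $(\frac5{12},\frac12)$.

Group the variables into $n\le N\asymp X'^\nu$ and $m\le M\asymp X'^{1-\nu}$. Factor each modulus as $r=r_1r_2$ according to $\nu$, and localize to $r_i\sim R_i$. Then
\[
R_1\le Q^{2\nu}\le NX^{-\ee_0/4},\qquad R_1R_2^2\le Q^{2-2\nu}\le MX^{-\ee_0/4}.
\]
Enumerate the sets $\cC(r_1)$ and $\cC(r_2)$, which have size $\lesssim1$, and fix both indices by the pigeonhole principle. Likewise fix $m$ and $n$ modulo $V$, and absorb these conditions into the coefficients. We now contradict Lemma \ref{le:II}.
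\end{proof}

\section{The cost of removing blocks}\label{sec:var}

For $\ve u\in\R_{\ge0}^j$ with $|\ve u|<D$, define
\[
b_{D,c}(\ve u)=\int_{\substack{z<a_l\le u_l\ (l\le j)\\|\ve a|>c}}\ \prod_{l=1}^j\frac{\omega(a_l/z)}z\,d\ve a,\qquad z:=D-|\ve a|,
\]
and put $\beta_{D,c}(\ve t)=\sum_{S\ne\emptyset}b_{D,c}(\ve t_S)$. In Section \ref{sec:sieve} this will bound the proportion of tuples with sizes $\ve t$ whose product is divisible by a $(D,c)$-block. We use the subscripts ``out'' and ``in'' for $(1.04001,0.97)$ and $(1.03,2/3)$.

Define $\kappa_j$ by the following table, and put $\kappa_j=0$ for $j>10$. The last two rows are used below.
\[
\begin{array}{c|cccccccccc}
j&1&2&3&4&5&6&7&8&9&10\\\hline
\kappa_j&.1&.09&.07&.064&.055&.048&.04&.03&.02&.02\\
10^6\sigma_j\le&6&26&1&3&1.5&1&.2&.1&.1&.1\\
10^6\sigma_j'\le&0&0&0&2.5&4.9&2&1&.7&.5&.1
\end{array}
\]
Let $\Omega$ be the set of $\ve t\in\Delta_{49}(0.96)$ such that, for every $j$, the entries left after deleting any $j$ of them have sum at least $\kappa_j$. For $F\in L^2(\Delta_{50}(1.04))$, extended by zero, put
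\[
T_iF(\ve t_{-i})=\int F(\ve t)\,dt_i,\qquad G_i=1_\Omega\,T_iF .
\]

\begin{proposition}[A test function]\label{pr:var}
If $\ve t\in\Delta_{50}(1.04)$ and $\ve t_{-i}\in\Omega$ for some $i$, then $\beta_{\rm out}(\ve t)<1.5\cdot10^{-5}$. Moreover, there is a smooth $F\ge0$, compactly supported in the interior of $\Delta_{50}(1.04)$, with $\int F^2=1$ and
\[
\sum_{i=1}^{50}\int G_i^2\,(1-3\cdot10^{-5}-\beta_{\rm in})>4.0003 .
\]
\end{proposition}

The proof occupies the rest of this section. It starts from Polymath's computation $M_{50,1/25}>4.0043$ \cite[Theorem 3.13 and Section 7.2]{Pol}; the degree used there is also recorded in \cite{St}.

\begin{theorem}[Polymath]\label{th:pol}
There is a real polynomial of degree at most $27$ whose restriction $F_0$ to $\Delta_{50}(1.04)$ satisfies
$\sum_i\int_{\Delta_{49}(0.96)}(T_iF_0)^2>4.0043\int F_0^2$.
\end{theorem}

\subsection{Outer blocks}
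Suppose that $b_{\rm out}(\ve t_S)\neq0$ with $|S|=j$, and put $y=1.04-|\ve t_S|$. Each entry in $S$ exceeds $y$, while the other entries have sum at most $y$. So $S$ is determined by $j$, and $y\ge\kappa_j$ because $\ve t_{-i}\in\Omega$. With $x=1.04-|\ve a|$ and $\omega\le1$, we get
\[
b_{\rm out}(\ve t_S)\le\int_{\kappa_j<x<0.07}\frac{(x-\kappa_j)^{j-1}\,dx}{(j-1)!\,(x+10^{-5})^j}.
\]
For $j\le10$, the substitution $v=1-\kappa_j/x$ bounds this by
\[
\sigma_j':=\frac{0.07}{\kappa_j\,j!}\Big(1-\frac{\kappa_j}{0.07}\Big)_+^j .
\]
For $j\ge11$ it is at most $\log(7001)/(j-1)!$, and these terms total less than $2.7\cdot10^{-6}$. The table now gives the first assertion of the proposition.

\subsection{Polynomials have little mass outside $\Omega$}

\begin{lemma}\label{le:poly}
A real polynomial $G$ of degree at most $28$ in $49$ variables satisfies
$\int_\Omega G^2\ge(1-4\cdot10^{-5})\int_{\Delta_{49}(0.96)}G^2$.
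\end{lemma}

\begin{proof}
Fix a set $S$ of $j\le10$ indices, and let $0.96y$ be the sum of the entries outside $S$. Fix the ratios between these entries, and also the ratios between the entries in $S$ and the slack $0.96-|\ve t|$. Then $G$ is a polynomial in $y$ of degree at most $28$, and the conditional measure is proportional to $d\pi=y^\alpha(1-y)^j\,dy$ on $[0,1]$, where $\alpha=48-j$.

We use a weighted estimate of Agmon's type. Let $p_n$ be the orthonormal Jacobi polynomial of degree $n$ for $\pi$. It is an eigenfunction, with eigenvalue $n(n+49)$, of the operator attached to the form $\mathcal D(f)=\int y(1-y)f'^2\,d\pi$. Put $m_q=\int y^{-q}p_n^2\,d\pi$ and $f=y^{-q/2}p_n$, where $0\le q\le31$. Integration by parts gives
\[
\mathcal D(f)=n(n+49)m_q+\tfrac{q^2}4(m_{q+1}-m_q).
\]
Expanding $\int y(1-y)(f'+\frac\alpha{2y}f)^2d\pi\ge0$ and integrating the cross term by parts gives
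\[
\mathcal D(f)\ge\tfrac{\alpha^2}4(m_{q+1}-m_q)-\tfrac{\alpha(j+1)}2m_q .
\]
There are no boundary terms, as $\alpha>q$. Since $\alpha^2+2\alpha(j+1)\le49^2$, we conclude that
\[
m_{q+1}\le\frac{(2n+49)^2-q^2}{\alpha^2-q^2}\,m_q .
\]
Here $m_0=1$. For $n\le28$, lowering $n$ by one multiplies the resulting bound for $m_{32}$ by at most $(103/105)^{64}<\frac13$. Expand $G$ in $p_0,\dots,p_{28}$ and apply Cauchy--Schwarz, followed by Markov's inequality. On summing over $S$, we find that the proportion of $\int G^2$ on which the $j$th condition defining $\Omega$ fails is at most
\[
\sigma_j:=\frac32\binom{49}j\Big(\frac{\kappa_j}{0.96}\Big)^{32}\prod_{q=0}^{31}\frac{105^2-q^2}{(48-j)^2-q^2}.
\]
By the table, $\sum_j\sigma_j<4\cdot10^{-5}$.
\end{proof}

Define an operator on $L^2(\Delta_{50}(1.04))$ by $\cA F(\ve t)=\sum_iG_i(\ve t_{-i})$. It is bounded and self-adjoint, and $\langle\cA F,F\rangle=\sum_i\int G_i^2$. Each $T_iF_0$ is a polynomial of degree at most $28$ on $\Delta_{49}(0.96)$, so Theorem \ref{th:pol} and Lemma \ref{le:poly} give
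\begin{equation}\label{eq:lambda}
\lambda:=\|\cA\|>4.00413 .
\end{equation}
We now discard $F_0$. Replacing a function by its absolute value does not decrease $\langle\cA F,F\rangle$. So for any small $\epsilon>0$ there is a smooth $F\ge0$ of norm $1$, compactly supported in the interior, with $\langle\cA F,F\rangle\ge\lambda-\epsilon^2$. As $0\le\cA\le\lambda$, it satisfies $\|(\lambda-\cA)F\|_2=O(\epsilon)$.

\subsection{Large coordinates of an approximate eigenfunction}
Let $1\le j\le13$, and let $\phi\ge0$ be a bounded function on $\Delta_j(0.96)$, supported where all entries are at least $0.07$. Put
\[
\cM_j(\phi)=\sum_{i,i_1,\dots,i_j\text{ distinct}}\int\phi(t_{i_1},\dots,t_{i_j})\,G_i(\ve t_{-i})^2\,d\ve t_{-i}.
\]

\begin{lemma}\label{le:slice}
We have
\[
\cM_j(\phi)\le4^{1-j}\int\phi(\ve u)\frac{(1.04-|\ve u|)(1.04-\min_lu_l)^{j-1}}{\prod_l(u_l-0.04)^2}\,d\ve u+O_\phi(\epsilon).
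\]
\end{lemma}

\begin{proof}
Let $S=\{i_1,\dots,i_j\}$, and let $\cA'$ be the part of $\cA$ coming from the indices $i\notin S$. It acts separately on each slice $\ve t_S=\ve u$, which is a simplex of side $v=1.04-|\ve u|$. The bound $M_k\le\frac k{k-1}\log k<4$ for $2\le k\le50$ \cite[Corollary 6.4]{Pol} shows that $0\le\cA'\le4v$ on this slice. Hence $(\lambda-\cA')^{-1}$ has norm at most $1/(\lambda(1-v))$ there. Also $(\lambda-\cA')F=\sum_{i\in S}G_i+O(\epsilon)$ in $L^2$. Therefore
\begin{equation}\label{eq:step}
\sum_{i\notin S}\int\phi\,G_i^2\le\int4v\,\phi\,F^2
\le\int_{\Delta_{50}(1.04)}\frac{v\,\phi}{\lambda(1-v)^2}\Big(\sum_{i\in S}G_i\Big)^2+O_\phi(\epsilon).
\end{equation}
For $j=1$, sum over $S$ and use $\sum_i\int G_i^2\le\lambda$.

For $j\ge2$, put $\tilde u_l=u_l-0.04$, so that $\sum_l\tilde u_l\le1-v$. By Cauchy--Schwarz, $(\sum_lG_{i_l})^2\le(1-v)\sum_lG_{i_l}^2/\tilde u_l$. So \eqref{eq:step} gives
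\[
\cM_j(\phi)\le\sum_{l=1}^j\cM_{j-1}(\phi_l)+O_\phi(\epsilon),\qquad
\phi_l(\ve u_{-l})=\int\frac{v\,\phi(\ve u)}{4(1-v)\tilde u_l}\,du_l .
\]
Insert the bound for $\cM_{j-1}$ and use $\sum_l\tilde u_l\le1-v$ once more.
\end{proof}

In the integral defining $b_{\rm in}$ we have $z\ge0.07$, so only $j\le13$ occurs. Also $G_i$ vanishes unless any $j$ of its arguments have sum at most $0.96-\kappa_j$. Thus
\[
\sum_i\int G_i^2\,\beta_{\rm in}=\sum_{j=1}^{13}E_j,\qquad E_j=\frac1{j!}\cM_j\big(b_{\rm in}1_{|\ve u|\le0.96-\kappa_j}\big).
\]
We omit the errors $O(\epsilon)$ from now on; they are absorbed by the strict numerical inequalities.

\subsection{Blocks in one coordinate}
For $j=1$ we have $a/z>1.8$. By \eqref{eq:omega}, $b_{\rm in}(u)\le0.57\log\frac{1.03-2/3}{1.03-u}$ for $u\ge\frac23$. In \eqref{eq:step} the arguments of the remaining $G_i$ have sum at most $v=1.04-u$. Keeping this condition, we get
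\begin{equation}\label{eq:E1}
E_1\le\sum_i\int\varpi(|\ve t_{-i}|)\,G_i^2,\qquad
\varpi(s)=\frac{0.57}4\int_{\max(s,0.18)<v<28/75}\log\Big(\frac{109/300}{v-0.01}\Big)\frac{v\,dv}{(1-v)^2}.
\end{equation}

We next show that the $G_i$ have limited mass where $|\ve t_{-i}|$ is small, by modifying the weights behind \cite[Corollary 6.4]{Pol}. On $\Delta_{50}(1)$ put
\[
\gamma_i(\ve t)=\frac{1-s^*}{50}+\frac{s^*t_i}{|\ve t|},\qquad s^*=\max\big(|\ve t|,\tfrac34\big),
\]
so that $\sum_i\gamma_i=1$. The integral $H(s)=\int_0^{1-s}dt_i/\gamma_i$ depends only on $s=|\ve t_{-i}|$. It equals $\frac{50}{49}\log50$ for $s\ge\frac34$, and otherwise
\[
H(s)=\frac{0.75-s}{0.755}+\frac{0.75\,s}{0.755^2}\log\frac{150(0.755-s)}s+\frac{50}{49}\log\frac{1-s}{0.755-s}.
\]
The maximum of $H$ is $4.088\ldots$, attained near $s=0.66$, so $H<4.1$. Put $H^*(s)=1/H(s/1.04)-1/4.1>0$. By Cauchy--Schwarz,
\[
G_i^2\le1.04\,H(|\ve t_{-i}|/1.04)\int\gamma_i(\ve t/1.04)F^2\,dt_i .
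\]
Divide by $H$, integrate and sum over $i$. Since $\sum_i\int G_i^2>4.004$, this yields
\begin{equation}\label{eq:defect}
\sum_i\int H^*(|\ve t_{-i}|)\,G_i^2\le1.04-\frac{4.004}{4.1}<0.0635 .
\end{equation}
The ratio $\varpi/H^*$ increases up to $s=0.18$ and then decreases to zero. Some rounded values are
\[
\begin{array}{c|ccccc}
s&.18&.19&.20&.25&.30\\\hline
10^3\varpi(s)&3.95&3.66&3.37&1.97&0.81\\
H^*(s)&.1498&.1416&.1339&.1012&.0760
\end{array}
\]
In particular $\varpi\le0.027H^*$. By \eqref{eq:E1} and \eqref{eq:defect}, $E_1<0.00172$.

\subsection{Blocks in several coordinates}
Let $j\ge2$. Apply Lemma \ref{le:slice}, and integrate over $\ve u$ before the variable $\ve a$ in the definition of $b_{\rm in}$. Write
\[
x=0.96-|\ve a|,\qquad z=x+0.07,\qquad y=|\ve a|-jz,\qquad v=|\ve u|-|\ve a| .
\]
Then $y\ge0$ and $0\le v\le x-\kappa_j$, so $\kappa_j\le x\le x_j:=(0.96-0.07j)/(j+1)$. In this range $a_l-0.04\le0.67$ and $v\le0.184$. Hence
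\[
\prod_l\Big(\frac{a_l-0.04}{u_l-0.04}\Big)^2\le\Big(1+\frac v{0.67}\Big)^{-2}\le1-2v .
\]
By \eqref{eq:omega}, the remaining dependence on $\ve a$ is bounded by $\prod_lf(a_l)$, where
\[
f(a)=\frac{\max(1/a,\,0.57/z)}{(a-0.04)^2}.
\]
For fixed $x$, the vector $\ve a$ ranges over a simplex of volume $y^{j-1}/(j-1)!$. The function $f$ is log-convex, so the product is convex and is at most its value at a vertex. When $j=2$ we instead use the trapezoid bound on each half of the segment. The mean of the product is thus at most
\[
D_2(x)=\tfrac12\big(f(z)f(z+y)+f(z+y/2)^2\big),\qquad D_j(x)=f(z)^{j-1}f(z+y)\quad(j\ge3).
\]
It follows that
\[
E_j\le\frac{4^{1-j}}{j!}\int_{\kappa_j}^{x_j}\frac{((0.97-x)y)^{j-1}}{(j-1)!}D_j(x)U_j(x)\,dx,
\]
where $U_j$ is the polynomial
\[
U_j(x)=\int_0^{x-\kappa_j}\frac{v^{j-1}}{(j-1)!}(x+0.08-v)(1-2v)\,dv .
\]
We evaluate these integrals numerically. For $j=2$, the integrand at nine equally spaced points of $[\kappa_2,x_2]$ is, to three decimals,
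\[
0,\ .024,\ .059,\ .084,\ .104,\ .115,\ .121,\ .094,\ 0 .
\]
The integral is about $0.0140$, so $E_2<0.00185$. For $j=3$ the integral is below $0.007$, so $E_3<8\cdot10^{-5}$. The terms with $4\le j\le13$ total less than $10^{-5}$.

By \eqref{eq:lambda}, the sum in Proposition \ref{pr:var} therefore exceeds
\[
4.00413\,(1-3\cdot10^{-5})-0.00172-0.00185-0.0001>4.0003
\]
if $\epsilon$ is small enough. This proves the proposition. \qed

\section{The sieve in the equidistributed case}\label{sec:sieve}

We prove Proposition \ref{pr:eq}. Fix $F$ from Proposition \ref{pr:var} once and for all, and put $\mu=\mu(\xi)$ and $B=\frac{\varphi(V)}V\log R$. Take $w>\max\cH$. In this section $o(1)$ denotes a quantity that is as small as we please when first $w$ and then $X$ is large enough.

\subsection{The weights}
Let $\ve r$ run over $50$-tuples of positive integers whose product $r$ is squarefree and coprime to $V$. Write $\ell(\ve r)=(\ell(r_j))_j$ and
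\[
\chi_{\ve r}(u)=\prod_{j=1}^{50}\prod_{p\mid r_j}\frac{1-p1_{p\mid u+h_j}}{p-1}.
\]
Following the parametrization in \cite{May}, define $y_{\ve r}=F(\ell(\ve r))1_{r\text{ outer}}$ and
\[
S=\sum_{\ve r}y_{\ve r}\chi_{\ve r},\qquad
S_i=B\sum_{\substack{r_i=1\\r\text{ inner}}}G_i(\ell(\ve r)_{-i})\chi_{\ve r}.
\]
As in Polymath's enlarged simplex argument \cite{Pol}, we use the inequality $S^2\ge2SS_i-S_i^2$ when $u+h_i$ is prime.

On expanding, $S$ and $S_i$ become linear combinations of the indicators $\prod_j1_{d_j\mid u+h_j}$, with coefficients $\ll B^{50}d/\varphi(d)$, where $d=\prod d_j$. In $S$ the integer $d$ is outer, and in $S_i$ it is inner. Hence $S^2$ and $2SS_i-S_i^2$ are combinations of indicators of classes in $\cC(r)$, where $\cC(p)=-\cH\bmod p$, with coefficients $\ll\tau(r)^2(\log X)^{O(1)}$. For $S^2$ the moduli are at most $R^{2.08}<X^{0.52}$. For $2SS_i-S_i^2$, Lemma \ref{le:split} shows that they are factorable of level $R^{2.00001}=X^{1/2-\ee_0}$, with $\ee_0>0$ absolute.

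Apply Theorem \ref{th:BV} to $\xi-\mu$ and to its translates $\xi(\cdot-h_i)-\mu$, which lie in $\Xi(Y,2J,A/2;X+h_i)$. If $A$ is large, we obtain
\begin{multline}\label{eq:untwist}
\sum_{u\in P}\xi(u)S(u)^2\Big(\sum_i1_{\PP}(u+h_i)-1\Big)\\
\ge\mu\sum_i\sum_{\substack{u\in P\\u+h_i\in\PP}}(2SS_i-S_i^2)(u)-\mu\sum_{u\in P}S(u)^2-O\Big(\frac{|P|}{\log^2X}\Big).
\end{multline}

\subsection{The main terms}
Let $\E$ denote the mean when the residues of $u$ modulo the primes $p\nmid V$ are independent and uniform. Let $\E_i$ denote the mean conditioned on $p\nmid u+h_i$ for each such $p$. By direct counting, and by the classical Bombieri--Vinogradov theorem, the two sums over $u$ on the right of \eqref{eq:untwist} are
\begin{equation}\label{eq:model}
(1+o(1))\frac{|P|}{4.00003\,B}\,\E_i(2SS_i-S_i^2)\qquad\text{and}\qquad|P|\,\E S^2,
\end{equation}
up to errors $O(|P|/\log^2X)$.

The mean $\E\chi_{\ve r}\chi_{\ve r'}$ is a product over the primes $p\mid rr'$. The factor is $1/p+O(p^{-2})$ if $p$ divides the same coordinate of $\ve r$ and $\ve r'$, and is $O(p^{-2})$ otherwise. Comparing Euler products, we get
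\begin{equation}\label{eq:orth}
\sum_{r,r'\le R^2}\Big|\E\chi_{\ve r}\chi_{\ve r'}-\frac{1_{\ve r=\ve r'}}r\Big|\ll\frac{B^{50}}w .
\end{equation}
The same holds for $\E_i$ and tuples with $r_i=r_i'=1$, with $B^{49}$ in place of $B^{50}$.

The measure with mass $1/(Bn)$ at $\ell(n)$, for each $n$ coprime to $V$, tends weakly to Lebesgue measure on bounded intervals of $\R_{\geq 0}$. The condition that $r$ be squarefree can be inserted or removed with a normalized error $O(1/w)$. So for a fixed compactly supported Riemann integrable function $\Phi$ of $k$ variables,
\begin{equation}\label{eq:riem}
B^{-k}\sum_{\ve r}\frac{\Phi(\ell(\ve r))}r=\int\Phi+o(1).
\end{equation}
If also $\Phi\ge0$ is supported on $|\ve t|\le D-10^{-5}$, then
\begin{equation}\label{eq:block}
B^{-k}\sum_{\ve r:\ \text{some $(D,c)$-block divides $r$}}\frac{\Phi(\ell(\ve r))}r\le\int\Phi\,\beta_{D,c}+o(1).
\end{equation}
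To see this, sum over all blocks $a\mid r$. Let $S$ be the set of $l$ with $(a,r_l)>1$, and put $a_l=\ell((a,r_l))$. Apply \eqref{eq:riem} to the cofactors. The block has boundedly many primes, each with $\ell(p)>z\ge10^{-5}$, and by Mertens' theorem the sum over each of them tends to an integral against $dv/v$. Finally, the density at $a_l$ of $\sum_{n\ge1}\frac1{n!}(1_{v>z}\,dv/v)^{*n}$ is $\omega(a_l/z)/z$. This gives the term $b_{D,c}(\ve t_S)$.

By \eqref{eq:orth} and \eqref{eq:riem}, $\E S^2\le(1+o(1))B^{50}$. Under $\E_i$, the factor of $\chi_{\ve r}$ coming from $r_i$ equals $1/\varphi(r_i)$. So $S$ is a combination of the $\chi_{\ve r}$ with $r_i=1$, with coefficients $\sum_{r_i}y_{\ve r}/\varphi(r_i)\ll B$. Since $F,G_i\ge0$, it follows that
\[
\E_i(2SS_i-S_i^2)\ge2B\sum_{r/r_i\text{ inner}}\frac{y_{\ve r}G_i}r-B^2\sum_{\substack{r_i=1\\r\text{ inner}}}\frac{G_i^2}r-o(B^{51}).
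\]
Replace $y_{\ve r}$ by $F(\ell(\ve r))$. By \eqref{eq:block} and the first part of Proposition \ref{pr:var}, this costs at most $(3\cdot10^{-5}\int G_i^2+o(1))B^{51}$. After summation over $r_i$, the first term becomes twice the second, up to $o(B^{51})$. Using \eqref{eq:riem} and \eqref{eq:block} again, we arrive at
\[
\E_i(2SS_i-S_i^2)\ge B^{51}\Big(\int G_i^2(1-3\cdot10^{-5}-\beta_{\rm in})-o(1)\Big).
\]
By Proposition \ref{pr:var} and \eqref{eq:model}, the right side of \eqref{eq:untwist} is therefore at least
\begin{equation}\label{eq:pos}
5\cdot10^{-5}\mu|P|B^{50}-O(|P|/\log^2X).
\end{equation}

\subsection{Small prime factors}
Take $\rho<10^{-6}$, and suppose that $p\le X^\rho$ divides $u+h_j$ for some $u\in P$. Then $p\nmid V$. Let $\ve r^{(l)}$ denote $\ve r$ with $r_l$ multiplied by $p$. We have $S(u)=\sum_{p\nmid r}y'_{\ve r}\chi_{\ve r}(u)$, where
\[
y'_{\ve r}=y_{\ve r}-y_{\ve r^{(j)}}+\frac1{p-1}\sum_{l\ne j}y_{\ve r^{(l)}}\ll\ell(p)+\frac1p .
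\]
Here we used that $F$ is Lipschitz, and that $p$ divides no $(1.04001,0.97)$-block $a$ with $\ell(a)\le1.04$, because $\ell(p)<10^{-5}$. By Theorem \ref{th:BV}(i) and \eqref{eq:orth},
\begin{align*}
\sum_{u\in P}\xi(u)S(u)^2\sum_j\sum_{\substack{p\le X^\rho\\p\mid u+h_j}}1
&\ll\mu|P|B^{50}\sum_{w<p\le X^\rho}\frac{(\ell(p)+1/p)^2}p+\frac{|P|}{\log^2X}\\
&\ll\mu|P|B^{50}\Big(\rho^2+\frac1w\Big)+\frac{|P|}{\log^2X}.
\end{align*}
Choose $\rho$ to be a small absolute constant. Then half of the main term in \eqref{eq:pos} survives when we restrict the left side of \eqref{eq:untwist} to those $u$ for which $\prod_j(u+h_j)$ has no prime factor up to $X^\rho$.

For such $u$ only $O(1)$ terms occur in the expansion of $S(u)$, so $S(u)^2\ll B^{100}$. A positive summand requires two primes in $u+\cH$, and then $\theta(u)\gg(\log X)^{50}$. Hence
\[
\sum_{u\in P}\theta(u)\xi(u)\gg\Big(\frac V{\varphi(V)}\Big)^{50}|P|\big(\mu-O(1/\log^2X)\big).
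\]
By equidistribution, $\sum_{u\in P}\xi(u)=(\mu+O(J^{1-A}))|P|$. This proves Proposition \ref{pr:eq}. \qed

\section{Proof of the main theorem}

We need two results from \cite{BST}. A function on $\Z/x\Z$ is \emph{$(M,\alpha)$-pseudorandom} if it is nonnegative and its correlations are within $\alpha$ of $1$ along all finite complexity systems whose number of forms, number of variables and linear coefficients are bounded by $M$.

\begin{itemize}
\item[(T)] \emph{Transference} \cite[Theorem 3.2]{BST}. There is $M=M(d,t,L)$ such that, given $\delta',\eta'>0$, the following holds for suitable $Y,\ee,\alpha>0$ and all large primes $x$. Let $f_1,\dots,f_t:[x]\to\R_{\ge0}$ be bounded by a common $(M,\alpha)$-pseudorandom function. Suppose that $\sum_{n\le x}f_i(n)\xi(n)\ge\delta'\sum_{n\le x}\xi(n)$ for all $[0,1]$-valued nilsequences of complexity at most $Y$ and mean at least $\ee$. Then $\prod_if_i(\psi_i'(\ve n))$ has mean at least $0.99\delta'^t$ on $K'\cap\Z^d$. Here $\Psi'$ is any finite complexity system with linear coefficients bounded by $L$, and $K'\subset[-x,x]^d$ is any convex body with volume at least $\eta'x^d$ and $\Psi'(K')\subset[1,x]^t$.
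\item[(P)] \emph{Majorants} \cite[Propositions 4.2 and 4.3]{BST}, as applied in \cite[Section 9]{BST}. There are $c\in(0,1)$ and $C\ge1$, depending only on $M$, $t$ and $\rho$, such that the following holds for any $\alpha>0$ once $w$ and then $x$ are large. If all $b_i+h$ with $i\le t$ and $h\in\cH$ are coprime to $W$, then the functions $C^{-1}\theta_{W,b_i}1_{[x^c,x]}$ are bounded by a common $(M,\alpha)$-pseudorandom function.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\rho,\delta$ from Proposition \ref{pr:nil}, then $M$ from (T) and $c,C$ from (P). Let $Y,\ee,\alpha$ correspond to $\delta'=\delta/(2C)$ and $\eta'=4^{-d-1}\eta$. Fix $w$ large in terms of these quantities and $\cH$.

By the local hypothesis and the Chinese remainder theorem, there is $\ve a\in[W]^d$ with every $\psi_i(\ve a)+h$ coprime to $W$. Write $\psi_i(W\ve n+\ve a)=W\psi_i'(\ve n)+b_i$ with $b_i\in[W]$. The system $\Psi'$ has the same linear part as $\Psi$. Choose a prime $x\in[2N/W,4N/W]$, and put
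\[
K'=\{\ve y\in\R^d:W\ve y+\ve a\in K,\ \psi_i'(\ve y)\ge1\text{ for all }i\}.
\]
The last conditions remove a volume $O(x^{d-1})$, so $K'$ is as required in (T) for large $N$.

The functions $f_i=C^{-1}\theta_{W,b_i}1_{[x^c,x]}$ satisfy the hypotheses of (T), by (P) and by Proposition \ref{pr:nil} with $\delta\ee/3$ in place of $\ee$. Hence
\[
\sum_{\ve n\in K\cap\Z^d}\prod_i\theta(\psi_i(\ve n))\ge\sum_{\ve n\in K'\cap\Z^d}\prod_if_i(\psi_i'(\ve n))\gg x^d .
\]
Since $W$ is bounded in terms of $\cH,d,t,L,\eta$, this is $\gg\Vol(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\cH\subset[0,246]$ be an admissible $50$-tuple.

For (i), choose $a$ such that no $a+h$ has a prime factor up to $73$, and let $N\equiv3a$ modulo all these primes. For $p\ge79$ at least $p-50$ classes avoid $-\cH$, and by the Cauchy--Davenport theorem every class is a sum of three of them. So Theorem \ref{th:main} applies to the system $(n_1,n_2,N-n_1-n_2)$.

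For (ii), apply Proposition \ref{pr:nil} to $\xi(n)=\Phi(f(Wn+b))$, where $\Phi:\R/\Z\to[0,1]$ is a Lipschitz bump function on a given arc. The complexity of $\xi$ does not depend on $W$, and its mean tends to $\int\Phi>0$ by Weyl's theorem.
\end{proof}

\end{document}
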